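# Chevalley's structure theorem without associativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected separated scheme of finite type over a field, with a multiplication $X\times X\to X$ that has a two-sided neutral element. We prove that $X$ is affine over an abelian variety. We assume neither associativity nor inverses, and $X$ may be reducible and non-reduced. The same method shows that affineness is invariant under algebraic homotopy equivalence.

## 1. Introduction

An *algebraic scheme* is a separated scheme of finite type over a field $k$. An *H-scheme* is an algebraic scheme $X$ with a morphism $\mu:X\times X\to X$, written $(x,y)\mapsto xy$, and a point $e\in X(k)$ such that $\mu(e,\cdot)=\mu(\cdot,e)=\mathrm{id}_X$. Examples are algebraic groups, monoids and loops.

### Previous results

* Barsotti [Ba] and Chevalley [Ch] proved that a connected algebraic group is an extension of an abelian variety by an affine group.
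* Renner [Re] proved that quasi-affine irreducible monoids are affine, and raised the structure problem for monoids. Rittatore [Ri] proved that an irreducible monoid with affine unit group is affine.
* The Albanese morphism of a reduced irreducible monoid is an affine homomorphism. This is due to Brion and Rittatore for normal monoids [BR], and to Brion in general [B1, B2].
* Without associativity, Mumford and Ramanujam proved that a *complete* integral H-scheme is an abelian variety [M, Appendix to §4].

The results on monoids rely on the action of a dense unit group, and the last result relies on completeness. We show that neither is needed for the structure theorem.

### New results

**Theorem A.** *Let $X$ be a connected H-scheme over an arbitrary field $k$.*

1. *There is an affine morphism $\alpha:X\to A$ to an abelian variety. In particular, $X$ is quasi-projective. If $X$ is reduced or $\operatorname{char}k>0$, then $\alpha$ can be chosen to be a homomorphism.*
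2. *If $k$ is algebraically closed and $X$ is reduced, the Albanese morphism of $(X,e)$ is a surjective affine homomorphism. It is flat if $X$ is irreducible.*
3. *If $X$ is quasi-affine, then $X$ is affine.*

Thus, over an algebraically closed field, every integral H-scheme is an extension of an abelian variety by an affine H-scheme.

Connectedness cannot be dropped, since an isolated neutral element can be adjoined to any multiplication. A one-sided neutral element is not enough, as $\mu(x,y)=y$ shows. The restriction in the last sentence of (1) is necessary even for monoids (Example 9.2).

Call two morphisms *homotopic* if they are joined by a chain of algebraic families with connected parameter spaces.

**Theorem B.** *Let $r:X\to Z$ and $i:Z\to X$ be morphisms of algebraic schemes over an algebraically closed field, with $i\circ r$ homotopic to $\mathrm{id}_X$. If $Z$ is affine, then $X$ is affine.*

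In particular, every naively $\mathbb A^1$-contractible algebraic scheme is affine. Statements of this kind were known when the homotopy is an action of the multiplicative monoid $\mathbb A^1$, or of a linearly reductive monoid with zero [Dr, JS]. The analogue in Morel–Voevodsky homotopy theory is false [AD].

Theorem A also covers associative monoids whose unit group is not dense. Recall that a reduced algebraic monoid $M$ has a minimal idempotent $\varepsilon$, and that $\varepsilon M\varepsilon$ is then a closed algebraic subgroup [B2, §2].

**Corollary C.** *Let $M$ be a connected algebraic monoid scheme over an algebraically closed field, and let $\varepsilon$ be a minimal idempotent. Then $M$ is quasi-projective. It is affine if and only if the group $\varepsilon M_{\rm red}\varepsilon$ is affine. In particular, $M$ is affine if it has a zero.*

### Method

We first show that a reduced connected H-scheme is a homotopy retract of a normal quasi-projective variety. This produces $\alpha$. If $\alpha$ is not affine, there is an affine morphism $U\to X$ from a non-affine punctured local scheme. We choose one whose cohomology reaches the highest possible degree, and show that it stays affine under homotopies of $X$. All product maps $U^n\to X$ are then affine, which contradicts the Künneth formula.

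The passage to the $\mathbb G_m$-torsor of an ample bundle comes from [Ri]. Constructing ample bundles from translates of a divisor goes back to Weil, Chow and Sumihiro. The maximality argument is inspired by Hochster's notion of superheight (see [Bre]). Lemma 8.1 adapts the usual proof of Cartier's theorem on group schemes in characteristic zero.

## 2. Conventions and standard facts

The field $k$ is algebraically closed, except at the end of Section 8. A *variety* is an integral algebraic scheme. A *curve* is a smooth affine variety of dimension one. Points of algebraic schemes are closed unless we say otherwise.

For $F:T\times S\to Y$ we write $F_t=F(t,\cdot)$. Every finite subset of a variety lies in the image of a curve. Hence homotopy, written $\simeq$, is generated by the relations $F_0\simeq F_1$, where $T$ is a curve and $0,1$ denote two of its points. Left and right translations of a connected H-scheme are homotopic to the identity.

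We use the following facts.

* **(F1)** If $g\circ f$ is affine (resp. quasi-affine) and $g$ is separated, then $f$ is affine (resp. quasi-affine).
* **(F2)** If $S\to V$ is a finite surjection of algebraic schemes and $S$ is affine, then $V$ is affine [EGA, II.6.7.1].
* **(F3)** Let $f:V\to Y$ map a variety to an algebraic scheme, and let $U\subset Y$ be an affine open set meeting $f(V)$. Then $V\setminus f^{-1}(U)$ is empty or of pure codimension one [EGA, IV.21.12.7].
* **(F4)** A rational map from a variety to an abelian variety is defined on the smooth locus. On a product of varieties, it is a sum of rational maps from the factors. Every variety $V$ has a universal such rational map $a_V:V\dashrightarrow\operatorname{Alb}V$, whose image lies in no coset of a proper abelian subvariety. Formation of $\operatorname{Alb}$ commutes with products [L, Ch. II].
* **(F5)** If $V,W$ are smooth quasi-projective varieties, every line bundle on $V\times W$ has the form $(M_1\boxtimes M_2)\otimes(a_V\times a_W)^*\mathcal P$. This is the theorem on divisorial correspondences [L, Ch. VI, §§1–2], applied to normal projective compactifications.

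## 3. Homotopy invariance of quasi-affine morphisms

**Lemma 3.1.** *Let $V$ be a normal variety, $T$ a curve with smooth completion $\bar T$, and $\pi:\bar T\to\mathbb P^1$ a finite morphism. Let $E\subset T\times V$ be closed, empty or of pure codimension one, and containing no $T\times\{x\}$. Let $\bar E$ be its closure in $\bar T\times V$.*

*Then there is a morphism $\varphi$ from $V$ to a projective space $\mathbb P^d$ of binary forms such that the set of roots of $\varphi(x)$ is $\pi(\bar E_x)$ for all $x\in V$.*

*Proof.* Each irreducible component $D$ of $(\pi\times1)(\bar E)\subset\mathbb P^1\times V$ is finite and surjective over $V$. Since forms can be multiplied, it suffices to treat one $D$. Its generic fibre is defined by an irreducible form over $k(V)$, which gives a rational map $\varphi:V\dashrightarrow\mathbb P^d$.

Given $x\in V$, choose a coordinate $z$ on $\mathbb P^1$ and a neighbourhood $\operatorname{Spec}B$ of $x$ over which $D$ misses $z=\infty$. Then $z|_D$ is integral over $B$. Since $B$ is normal, its monic minimal polynomial lies in $B[z]$ and generates the ideal of $D$. So $\varphi$ is regular at $x$ and has the stated roots. ∎

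**Lemma 3.2.** *Let $V$ be a normal variety, $T$ a curve, $F:T\times V\to Y$ a morphism to an algebraic scheme, and $U\subset Y$ an affine open set. Suppose that $F_s(V)\subset U$ and $F_t(x)\in U$. Then there is $b\in\mathcal O(V)$ with $x\in V_b$ and $F_t(V_b)\subset U$.*

*Proof.* We may assume $s\ne t$. Let $E$ be the complement of $F^{-1}(U)$. By (F3), Lemma 3.1 applies to it, and $\bar E$ misses $\{s\}\times V$.

The curve $\bar T\setminus\{s\}$ is affine, and the finite set $\bar E_x$ does not contain $t$. So we can choose $\pi$ with its only pole at $s$ and with $\pi(t)\notin\pi(\bar E_x)$. No form $\varphi(v)$ vanishes at $\infty$, so $\varphi$ is given by a monic polynomial with coefficients in $\mathcal O(V)$. Take for $b$ its value at $\pi(t)$. ∎

**Proposition 3.3.** *Let $f\simeq g:S\to Y$, where $S$ is a normal variety and $Y$ is an algebraic scheme. If $f$ is quasi-affine, so is $g$.*

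*Proof.* We may assume $f=F_0$ and $g=F_1$ for a family over a curve $T$. Let $U\subset Y$ be affine open, $V=g^{-1}(U)$ and $x\in V$. Choose an affine open $U'\ni f(x)$. As $T$ is irreducible, there is $s\in T$ with $F_s(x)\in U\cap U'$.

We shrink $V$ three times. Each time we pass to the non-vanishing locus of a regular function that is nonzero at $x$.

1. By Lemma 3.2, we arrange that $F_s$ takes values in $U$.
2. Choose $h\in\mathcal O(U)$ with $F_s(x)\in U_h\subset U'$, and invert $F_s^*h$. Now $F_s$ takes values in $U'$.
3. By Lemma 3.2, we arrange that $F_0$ takes values in $U'$.

Since $\mathcal O(V_b)=\mathcal O(V)_b$, the resulting neighbourhood of $x$ is $V_c$ for some $c\in\mathcal O(V)$. It is open in $f^{-1}(U')$, hence quasi-affine. After one more such shrinking it is affine. Thus $V$ is covered by affine sets of the form $V_c$, so $V$ is quasi-affine. ∎

## 4. A normal quasi-projective model

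A *partial map* of a morphism defined on a product is obtained by fixing all variables but one.

**Lemma 4.1.** *Let $X$ be a connected H-scheme. There is $f\simeq\mathrm{id}_X$ whose schematic image $K$ is irreducible, and such that all partial maps of*
$$m=f\circ\mu:K\times K\to K$$
*are schematically dominant.*

*Proof.* Choose $f\simeq\mathrm{id}_X$ with minimal schematic image $K$. If $g\simeq\mathrm{id}_X$, then $fgf\simeq\mathrm{id}_X$, and $fgf$ factors through the schematic image of $fg:K\to K$. By minimality, $fg:K\to K$ is schematically dominant. Taking translations for $g$ proves the assertion about $m$.

The scheme $K$ is connected. Let $K_1,\dots,K_s$ be its irreducible components. A dominant endomorphism of $K$ permutes their generic points. Hence the closed sets
$$\{x\in K: m(x,K_1)\subset K_l\},\qquad 1\le l\le s,$$
partition $K$, and one of them is all of $K$. For that $l$ and any $y\in K_1$, the dense set $m(K,y)$ lies in $K_l$. So $K$ is irreducible. ∎

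**Proposition 4.2.** *Let $X$ be a connected reduced H-scheme. There are a normal quasi-projective variety $N$, a dominant morphism $r:X\to N$ and a morphism $i:N\to X$ with $ir\simeq\mathrm{id}_X$. Moreover, $a_N:N\dashrightarrow\operatorname{Alb}N$ is a morphism.*

*Proof.* Take $f,K,m$ from Lemma 4.1. As $X$ is reduced, $K$ is a variety. Let $\nu:N\to K$ be its normalization, and $i:N\to X$ the induced finite morphism. The dominant morphism $m$ lifts to $m':N\times N\to N$, and all partial maps of $m'$ are dominant.

*Step 1: construction of $r$.* We show that $m'$ factors through $q=\nu\times1:N\times N\to K\times N$. Let $K^\circ$ be the normal locus of $K$, and put
$$\Omega=\{(x,y)\in K\times N: m(x,\nu(y))\in K^\circ\}.$$
The map $m'$ descends over $\Omega$, and $\Omega$ projects onto $K$. If $\nu(x_1)=\nu(x_2)$, then $m'(x_1,\cdot)$ and $m'(x_2,\cdot)$ agree on a dense open set, hence everywhere. So $m'$ is set-theoretically constant on the fibres of $q$ over closed points.

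Since $q$ is finite, $K\times N$ is therefore covered by open sets $Q$ such that $m'(q^{-1}Q)$ lies in an affine open set $N_0\subset N$. For $h\in\mathcal O(N_0)$, consider the class of $m'^*h$ as a section over $Q$ of
$$q_*\mathcal O_{N\times N}/\mathcal O_{K\times N}=p_1^*(\nu_*\mathcal O_N/\mathcal O_K).$$
This section vanishes on $Q\cap\Omega$. Since $p_1$ is flat with integral fibres, the associated points of the sheaf are generic points of fibres of $p_1$. They all lie in $\Omega$, so the section is zero. Hence $m'$ descends on each $Q$, and the descended maps glue.

Fix $y\in N$, and let $\rho:K\to N$ be the morphism induced by $m'(\cdot,y)$. Put $r=\rho f$. It is dominant, and $ir$ is the map $x\mapsto f\big(f(x)\,i(y)\big)$, which is homotopic to the identity.

*Step 2: quasi-projectivity.* Let $F=m\circ(\nu\times\nu):N\times N\to K$. Each $F_p$, viewed as a map to $X$, is homotopic to the finite morphism $i$. By Proposition 3.3 and (F1), each $F_p$ is quasi-affine.

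Fix a nonempty affine open set $U\subset K$. The sets $F_p^{-1}(U)$ cover $N$, because all partial maps of $F$ are dominant. Finitely many of them suffice. Choose a curve $T\to N$ passing through the corresponding points $p$. Apply Lemma 3.1, with any $\pi$, to the complement in $T\times N$ of the preimage of $U$. We obtain $\varphi:N\to\mathbb P^d$.

For $t\in T$, let $H_t\subset\mathbb P^d$ be the affine open set of forms that do not vanish at $\pi(t)$. These sets cover $\mathbb P^d$, and $\varphi^{-1}(H_t)\subset F_t^{-1}(U)$ is quasi-affine. So $\varphi$ is quasi-affine, and $\varphi^*\mathcal O(1)$ is ample.

*Step 3: the Albanese map.* Write $a=a_N$. By (F4),
$$a(m'(x,y))=\psi(a(x))+b(y)$$
for an endomorphism $\psi$ of $\operatorname{Alb}N$ and a rational map $b$. For each smooth point $y$, this is an identity of rational maps in $x$. Since $m'(\cdot,y)$ is dominant, the image of $a$ lies in a coset of the image of $\psi$. Hence $\psi$ is an isogeny.

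Given $x\in N$, choose a smooth point $y$ such that $m'(x,y)$ is also a smooth point. The identity shows that $\psi\circ a$ is regular at $x$. As $N$ is normal and $\psi$ is finite, $a$ is regular at $x$. ∎

Put $A=\operatorname{Alb}N$ and $\alpha=a_N\circ r$, translated so that $\alpha(e)=0$.

**Lemma 4.3.** *The morphism $\alpha$ is the Albanese morphism of $(X,e)$. It is a surjective homomorphism, and it is flat if $X$ is irreducible.*

*Proof.* Let $\beta:X\to B$ be a morphism to an abelian variety with $\beta(e)=0$. Applying (F4) to the product of a curve with each component of $X$, and using connectedness, we get
$$\beta\circ g-\beta\ \text{ is constant whenever } g\simeq\mathrm{id}_X. \tag{4.1}$$
For left translations this says $\beta(xy)=\beta(x)+\beta(y)$. For $g=ir$ it says that $\beta$ factors through $r$, and hence through $\alpha$.

In particular, $\alpha(X)$ is a constructible submonoid of $A$. Its closure is a subgroup. As $r$ is dominant, (F4) shows that this subgroup is $A$. Therefore $\alpha(X)=\alpha(X)+\alpha(X)=A$. This also gives uniqueness of the factorization of $\beta$.

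Suppose $X$ is irreducible, and let $x\in X$. The map $\Phi(y,z)=(y,yz)$ is a morphism of flat schemes over the first factor, and it is the identity on the fibre over $e$. By the fibrewise criterion [EGA, IV.11.3.10], $\Phi$ is flat at $(e,x)$, hence near it. So left translation $\ell_y$ is flat at $x$ for general $y$.

By generic flatness, $\alpha$ is flat over a dense open set of $A$. For general $y$, this set contains $\alpha(y)+\alpha(x)$. Then $\alpha\circ\ell_y=\alpha(y)+\alpha$ is flat at $x$, and so is $\alpha$. ∎

## 5. Line bundles on products

Call a line bundle on a product *split* if it is an external tensor product of line bundles on the factors.

**Lemma 5.1.** *Let $S=S_1\times\dots\times S_n$ be a product of normal varieties, and $\mathcal M$ a line bundle on $S$.*

1. *On a product of dense open sets $S_j^\circ\subset S_j$, the bundle $\mathcal M$ is pulled back from $\prod\operatorname{Alb}S_j$.*
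2. *If $\mathcal M$ is trivial on a product of dense open sets, it is split.*
3. *If $g\simeq g':S\to Y$ and $L\in\operatorname{Pic}Y$, then $g^*L\otimes g'^*L^{-1}$ is split.*

*Proof.* (1) follows from (F5) by induction on $n$.

(2) The bundle is given by a Cartier divisor whose Weil divisor has the form $\sum p_j^*D_j$. Restricting to a slice through general points of the other factors shows that each $D_j$ is Cartier.

(3) We may assume $g=F_0$ and $g'=F_1$ with $F:T\times S\to Y$. Apply (1) to $F^*L$, and then (2) on $T\times\prod S_j^\circ$. On this product, $F^*L$ is a split bundle tensored with the pullback of a bundle $\mathcal P$ on $T\times\prod\operatorname{Alb}S_j$.

So on $\prod S_j^\circ$ the bundle $g^*L\otimes g'^*L^{-1}$ is the pullback of $\mathcal P_0\otimes\mathcal P_1^{-1}$. The latter lies in $\operatorname{Pic}^0$ of a product of abelian varieties, so it is split. Its pullback is trivial on a smaller product of dense open sets, and (2) applies. ∎

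Let $X$ be any algebraic scheme, $L$ a line bundle on $X$, and $\alpha:X\to A$ a morphism to an abelian variety. We call $(L,\alpha)$ *admissible* if the following two conditions hold.

* **(L1)** The pullback of $L$ to the normalization of every closed subvariety of $X$ is ample.
* **(L2)** Let $P$ be a curve or a point, $F:P\times X^n\to X$ a morphism, and $S\to X$ a morphism from a normal variety. Then the pullback of $F^*L$ to $P\times S^n$ is a split bundle tensored with the pullback of a line bundle on $P\times A^n$.

**Proposition 5.2.** *Let $X$ be a connected reduced H-scheme, with $N,r,i,\alpha$ as in Section 4. If $L$ is the pullback under $r$ of an ample line bundle on $N$, then $(L,\alpha)$ is admissible.*

*Proof.* Let $j:S\to X$ be a morphism from a normal variety. Then $j\simeq irj$. If $j$ is finite, Proposition 3.3 and (F1) show that $rj$ is quasi-affine. So $j^*L$ is ample, which proves (L1).

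For (L2), Lemma 5.1(3) allows us to replace $j$ by $irj$. The bundle in question is then pulled back from $P\times N^n$. The Albanese maps of $P$ and $N$ are morphisms. So by Lemma 5.1(1) and (2), every line bundle on $P\times N^n$ is a split bundle tensored with a pullback from $P\times A^n$. ∎

## 6. Detecting non-affineness

In this section $X$ is any algebraic scheme with an admissible pair $(L,\alpha)$. The ring of functions on a quasi-affine variety need not be noetherian, so we must allow non-noetherian auxiliary schemes.

A *Hartogs pair* $(Y,U)$ consists of $Y=\operatorname{Spec}R$, where $R$ is a normal domain containing $k$, and a quasi-compact open set $U\subset Y$ with $\mathcal O(U)=R$. The direct image of $\mathcal O_U$ is then $\mathcal O_Y$.

Hartogs pairs are stable under localizing $R$, under enlarging $U$ to another quasi-compact open set, and under products over $k$. For normality of products, note that $R$ is a filtered union of normal finitely generated $k$-domains.

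A morphism from a normal integral scheme to $X$ factors through a normal variety, namely the normalization of the closure of its image. This lets us apply (L1) and (L2) to morphisms $U\to X$.

**Lemma 6.1.** *Let $(Y,U)$ be a Hartogs pair, and $u:U\to X$ a morphism with $u^*L\cong\mathcal E|_U$ for a line bundle $\mathcal E$ on $Y$. Let $u^+:U^+\to X$ be the extension of $u$ to its domain of definition in $Y$.*

*Then $u^+$ is affine and $(u^+)^*L\cong\mathcal E|_{U^+}$. Moreover, $u$ is affine if and only if $U^+=U$.*

*Proof.* We first observe:

$(*)$ If $U\subset U'\subset U^+$ is open and $u^+|_{U'}$ is affine, then $U'=U^+$.

Indeed, the inclusion $j:U'\to U^+$ is affine by (F1), and $j_*\mathcal O_{U'}=\mathcal O_{U^+}$. So $j$ is an isomorphism.

The morphism $u^+$ is affine if and only if, for each affine open $X_0\subset X$, the inclusion $(u^+)^{-1}(X_0)\to Y$ is affine. This condition is local on $Y$, so we may assume that $\mathcal E$ is trivial.

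Let $S$ be the normalization of the closure of $u(U)$, and $S^*\to S$ the $\mathbb G_m$-torsor of $L$. Then $u$ lifts to $S^*$. By (L1), $S^*$ is quasi-affine, hence open in an affine variety $Z$. The map $U\to Z$ extends to $v:Y\to Z$. The composite $v^{-1}(S^*)\to S^*\to X$ is an affine extension of $u$. By $(*)$ it equals $u^+$.

The isomorphism $u^*L\cong\mathcal E|_U$ and its inverse extend to $U^+$ by the Hartogs property. The last assertion follows from the first and from $(*)$. ∎

**Definition.** A *probe* is an affine morphism $u:U\to X$ with the following properties:

* $U=Y\setminus\{y\}$, where $Y=\operatorname{Spec}R$ is local with closed point $y$, and $(Y,U)$ is a Hartogs pair;
* $u^*L$ is trivial;
* $\alpha\circ u$ extends to $Y$.

By Lemma 6.1, a probe itself does not extend to $Y$. Its *degree* is
$$d(U)=\max\{i:H^i(U,\mathcal O_U)\ne0\}.$$

Fix a cover of $X$ by $c$ affine open sets. Every scheme affine over $X$ has such a cover too, so $d(U)<c$.

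We also have $d(U)\ge1$. Indeed, since $U$ is quasi-compact, there is a finitely generated ideal $I\subset R$ with zero set $\{y\}$. The Koszul complex on its generators is exact on $U$. If $\mathcal O_U$ had no higher cohomology, this complex would remain exact on global sections, giving $I=R$.

So if probes exist, there are probes of largest degree. We call these *maximal*.

**Lemma 6.2.** *If $\alpha$ is not affine, a probe exists.*

*Proof.* By (F2), there are an affine open set $A_0\subset A$ and an irreducible component of $X$, with normalization $S$, such that the preimage $V\subset S$ of $A_0$ is not affine.

Let $p:V^*\to V$ be the $\mathbb G_m$-torsor of $L$. By (L1), $V^*$ is a normal quasi-affine variety. It is not affine, by Serre's criterion, since every quasi-coherent sheaf $\mathcal F$ on $V$ is a direct summand of $p_*p^*\mathcal F$.

Put $B=\mathcal O(V^*)$. Let $\mathfrak p$ be a generic point of the nonempty closed set $\operatorname{Spec}B\setminus V^*$, and put $Y=\operatorname{Spec}B_{\mathfrak p}$. The preimage $U\subset Y$ of $V^*$ is the punctured spectrum, and $(Y,U)$ is a Hartogs pair.

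The composite $u:U\to V^*\to V\to S\to X$ is affine, and $u^*L$ is trivial. Finally, $\alpha u$ takes values in the affine scheme $A_0$, so it extends to $Y$. ∎

**Lemma 6.3.** *If $u:U\to X$ is a maximal probe and $g\simeq\mathrm{id}_X$, then $g\circ u$ is a maximal probe.*

*Proof.* Let $F:T\times X\to X$ be a family over a curve, and put $G=F\circ(1\times u)$. It suffices to show that if $G_0$ is a probe, then so is every $G_t$.

By (F4), $\alpha G$ is the sum of $\alpha G_0$ and a morphism $T\to A$. So it extends to $T\times Y$.

By (L2), and because $\alpha u$ extends to $Y$, we can write
$$G^*L\cong p_U^*M\otimes\mathcal E|_{T\times U}$$
with $M\in\operatorname{Pic}U$ and $\mathcal E\in\operatorname{Pic}(T\times Y)$. Since $\operatorname{Pic}Y=0$, restriction to $t=0$ shows that $M$ is trivial. Hence every $G_t^*L$ is trivial. It remains to prove that $G$ is affine.

Let $W\subset T\times Y$ be the domain of definition of $G$. By Lemma 6.1, $G^+:W\to X$ is affine. The complement $C$ of $W$ is closed in $T\times\{y\}$, which is an integral curve over the residue field of $y$. It contains $(0,y)$, since $G_0$ does not extend to $Y$. If $C=T\times\{y\}$, then $G=G^+$ is affine and we are done.

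Otherwise $C$ is a finite set of closed points. Let $Y'$ be the localization of $T\times Y$ at $(0,y)$. The preimage of $W$ in $Y'$ is then the punctured spectrum $U'$, and $(Y',U')$ is a Hartogs pair. The morphism $U'\to W\to X$ is affine, it pulls $L$ back to a trivial bundle, and its composite with $\alpha$ extends to $Y'$. So it is a probe.

We bound its degree from below. Put $d=d(U)$, and let $I\subset R$ be as above. Shrink $T$ so that the ideal of $0$ has a generator $\tau$. Define local cohomology by extended Čech complexes. The complex for $(\tau,I)$ is the tensor product over $k$ of those for $\tau$ and $I$. Therefore
$$H^{d+2}_{(\tau,I)}(\mathcal O(T)\otimes R)=H^1_{(\tau)}(\mathcal O(T))\otimes H^{d+1}_I(R).$$
This is nonzero, because $H^{d+1}_I(R)=H^d(U,\mathcal O_U)$. The module is supported at the single point $(0,y)$, and its localization there is $H^{d+1}(U',\mathcal O_{U'})$. So $d(U')>d$, contradicting maximality. ∎

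**Proposition 6.4.** *If $X$ is a connected H-scheme, $(L,\alpha)$ is admissible, and $\alpha$ is a homomorphism, then $\alpha$ is affine.*

*Proof.* Suppose not. By Lemma 6.2 there is a maximal probe $u:U=Y\setminus\{y\}\to X$. Let $d\ge1$ be its degree, and factor $u$ through a normal variety $S\to X$. For $n\ge2$ put
$$w(x_1,\dots,x_n)=(\cdots((x_1x_2)x_3)\cdots)x_n,\qquad u_n=w\circ u^{\times n}:U^n\to X.$$
We claim that $u_n$ is affine.

Every partial map $g$ of $w$ is a composite of translations. So $gu$ is a probe, by Lemma 6.3.

By (L2), the pullback of $w^*L$ to $S^n$ is $M_1\boxtimes\dots\boxtimes M_n$ tensored with a pullback from $A^n$. Fix points of $S$ in all positions except the $j$-th. The resulting probe pulls $L$ back to a trivial bundle, and $\alpha u$ extends to the local scheme $Y$. Hence $M_j$ pulls back to a trivial bundle on $U$. This holds for every $j$, so $u_n^*L$ extends to $Y^n$.

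By Lemma 6.1, it now suffices to show that the domain of definition of $u_n$ in $Y^n$ misses each set
$$Z_j=Y^{j-1}\times\{y\}\times Y^{n-j}.$$
Fix $j$, and write the $j$-th factor last. Choose nonempty affine open sets $S_0\subset S$ and $Y_0\subset U$ such that $Y_0$ maps into $S_0$. Let
$$H:S_0^{n-1}\times U\to X$$
be induced by $w$. The bundle $H^*L$ extends to $S_0^{n-1}\times Y$.

For each closed point $s\in S_0^{n-1}$, the map $H_s$ is a probe. So $H$ is not defined at $(s,y)$. These points are dense in $S_0^{n-1}\times\{y\}$, so the domain of definition of $H$ is exactly $S_0^{n-1}\times U$. By Lemma 6.1, $H$ is affine.

It follows that $u_n$ is affine on $Y_0^{n-1}\times U$. By Lemma 6.1 again, $u_n$ is defined at no point of $Y_0^{n-1}\times\{y\}$. This set is dense in $Z_j$, and the domain of definition is open. The claim follows.

Since $U^n$ is affine over $X$, we have $H^i(U^n,\mathcal O)=0$ for $i\ge c$. But the Künneth formula gives
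$$H^{nd}(U^n,\mathcal O)=H^d(U,\mathcal O)^{\otimes n}\ne0.$$
For $n\ge c$ this is a contradiction. ∎

## 7. Proofs over an algebraically closed field

**Proof of Theorem A(2).** Combine Lemma 4.3, Proposition 5.2 and Proposition 6.4. ∎

**Proof of Theorem A(3).** Affineness can be checked after a field extension, so we may assume $k$ algebraically closed. If $X$ is quasi-affine, then $L=\mathcal O_X$ and the map to $A=0$ form an admissible pair. Apply Proposition 6.4. ∎

**Proof of Theorem B.** Let $j:S\to X$ be the normalization of a closed subvariety. By Proposition 3.3, $irj$ is quasi-affine. By (F1), so is $rj:S\to Z$, and therefore $S$ is quasi-affine. Thus $\mathcal O_X$ and the map to $A=0$ form an admissible pair.

If $X$ is not affine, there is a maximal probe $u:U\to X$ by Lemma 6.2. By Lemma 6.3, $iru$ is affine. Then $ru:U\to Z$ is affine by (F1), so $U$ is affine. This contradicts $d(U)\ge1$. ∎

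## 8. Nilpotents and arbitrary fields

**Lemma 8.1.** *In characteristic zero, the scheme $K$ of Lemma 4.1 is reduced.*

*Proof.* We first show that $K$ has no embedded points. Let $K^\circ$ be the complement of the closures of the embedded points, and $\mathcal J$ the ideal of sections supported outside $K^\circ$. For each associated point $\xi$ of $K$, choose a closed point $x_\xi$ in its closure.

As $K$ is irreducible and each $m(x_\xi,\cdot)$ is dominant, there is $y$ with $m(x_\xi,y)\in K^\circ$ for all $\xi$. Then $m(\cdot,y)$ sends every associated point into $K^\circ$, so it pulls $\mathcal J$ back to zero. Schematic dominance gives $\mathcal J=0$.

Let $\mathcal N$ be the nilradical, $\eta$ the generic point of $K$, and $\mathfrak n=\mathcal N_\eta$. It remains to show that $\mathfrak n=0$. Suppose not, and choose $n$ with $\mathfrak n^n=0$.

Let $w:K^n\to K$ be the iterated product for $m$. Each partial map $g$ of $w$ is schematically dominant. As there are no embedded points, $g$ induces an injective endomorphism of $\mathcal O_{K,\eta}$. Hence $g^*\mathfrak n\not\subset\mathfrak n^2$, since otherwise a power of $g^*$ would kill $\mathfrak n$.

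The nilradical of $K^n$ is $\sum p_j^*\mathcal N$. Its associated graded algebra is the external tensor product of $n$ copies of $\operatorname{gr}_{\mathcal N}\mathcal O_K$. In degree one, $w$ induces maps
$$w^*(\mathcal N/\mathcal N^2)\to p_j^*(\mathcal N/\mathcal N^2),\qquad 1\le j\le n,$$
of sheaves on the variety $K_{\rm red}^n$. Let $K'\subset K_{\rm red}$ be a dense open set on which $\mathcal N/\mathcal N^2$ is free. By the previous paragraph, the $j$-th map is nonzero on a slice of $K'^n$ in the $j$-th direction. Its target is free on $K'^n$, so it is nonzero at the generic point.

Since $k$ is infinite, some $h\in\mathfrak n$ has nonzero images $h_1,\dots,h_n$ under all these maps. The component of multidegree $(1,\dots,1)$ of the class of $(w^*h)^n$ is
$$n!\,h_1\otimes\dots\otimes h_n\ne0.$$
This contradicts $h^n=0$. ∎

**Proof of Theorem A(1).** First let $k$ be algebraically closed. Then $X_{\rm red}$ is an H-scheme, and (2) gives an affine homomorphism $\alpha_0:X_{\rm red}\to A$. If $X$ is reduced, we are done.

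In characteristic zero, Lemma 8.1 gives $f\simeq\mathrm{id}_X$ that factors through $X_{\rm red}$. Put $\alpha=\alpha_0\circ f$. By (4.1), $\alpha|_{X_{\rm red}}$ is a translate of $\alpha_0$. So $\alpha$ is affine by (F2).

In characteristic $p$, the relative Frobenius $X\to X^{(q)}$ is a finite homomorphism. For a large power $q$ of $p$, it factors through $(X_{\rm red})^{(q)}$. Composing with $\alpha_0^{(q)}$ gives an affine homomorphism $X\to A^{(q)}$.

Now let $k$ be arbitrary. Since $X$ is connected and has a rational point, it is geometrically connected. If $X$ is reduced and $\operatorname{char}k=0$, it is geometrically reduced. So a morphism with the required properties exists over $\bar k$, and hence over a finite extension $k'$.

We can arrange that $k'/k$ is separable. In characteristic $p$, let $k''$ be the maximal separable subextension, and choose a power $q$ of $p$ with $k'^q\subset k''$. Base change along $k'\to k''$, $t\mapsto t^q$, gives an affine homomorphism from $(X^{(q)})_{k''}$ to an abelian variety over $k''$. Compose it with the relative Frobenius of $X$.

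For $k'/k$ separable, the Weil restriction $R_{k'/k}A$ is an abelian variety. The morphism $\alpha:X_{k'}\to A$ corresponds to a morphism $\beta:X\to R_{k'/k}A$, which is a homomorphism if $\alpha$ is. Since $\alpha$ factors through $\beta_{k'}$, the latter is affine by (F1). So $\beta$ is affine.

Finally, the pullback of an ample bundle under an affine morphism is ample. Hence $X$ is quasi-projective. ∎

**Proof of Corollary C.** Quasi-projectivity follows from Theorem A(1). For the rest, we may assume $M$ reduced, by (F2). Let $\alpha:M\to A$ be as in Theorem A(2). Then $\alpha(\varepsilon)=0$, so $\alpha(x)=\alpha(\varepsilon x\varepsilon)$. Thus $A$ is a quotient of the connected group $\varepsilon M\varepsilon$.

If this group is affine, then $A=0$ and $M$ is affine. The converse holds because $\varepsilon M\varepsilon$ is closed in $M$. If $M$ has a zero, that element is the minimal idempotent and the group is trivial. ∎

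Rittatore's theorem follows in the same way. If $M$ is irreducible with affine unit group, then $\alpha$ vanishes on this dense connected group, so $A=0$.

## 9. Examples

**Example 9.1: an H-variety with no monoid structure.** Let $A\neq0$ be an abelian variety. By [Jo] there is a torsor $p:X\to A$ under a vector bundle with $X$ affine. Choose $e\in p^{-1}(0)$, and pull the torsor back along $(x,y)\mapsto p(x)+p(y)$.

The pullback has a tautological section over $(X\times e)\cup(e\times X)$. As $X\times X$ is affine, this section extends, and it makes $X$ an H-scheme. But $X$ admits no monoid structure, because a connected reduced affine monoid has trivial Albanese variety by the proof of Corollary C.

**Example 9.2: in characteristic zero, $\alpha$ cannot always be a homomorphism.** Let $E$ be an elliptic curve, with formal exponential $\exp:\widehat{\mathbb G}_a\to E$. Put
$$M=\operatorname{Spec}k[t,b,c]/(tb,tc,b^2,c^2)\times E,$$
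with product
$$(t,b,c;z)(t',b',c';z')=\big(tt',\ b'+bt',\ c+tc';\ z+z'+\exp(bc')\big).$$
The formula preserves the defining equations, and $bc'$ is nilpotent. Associativity follows from that of the product of the matrices
$$\begin{pmatrix}1&b&*\\0&t&c\\0&0&1\end{pmatrix}.$$
So $M$ is an irreducible monoid scheme.

Over $k[\sigma,\tau]/(\sigma^2,\tau^2)$, consider the points $o=(0,0,0;0)$, $x=(0,\sigma,0;0)$ and $y=(0,0,\tau;0)$. Then
$$xo=oy=o,\qquad xy=(0,0,0;\exp(\sigma\tau)).$$
A homomorphism $\beta$ from $M$ to an abelian variety therefore kills $x$, $y$ and $xy$. Its restriction to the subgroup $\{(0,0,0)\}\times E$ thus has zero differential, and so is zero. Hence $\beta$ contracts a complete curve and is not affine.

**Remark 9.3.** Gluing constructions in the arXiv versions of [Ri, §3] and [B2, §2.1] appear to attach an arbitrary variety $S$ to a monoid by identifying its zero $0$ with a point $s_0\in S$. This would contradict Corollary C. However, the glued product is not well defined: the prescription gives both $0\cdot s=s$ and $s_0\cdot s=s_0$ for $s\in S$.
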